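\documentclass[onecolumn,amsmath,amssymb,aps,prb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\emph{Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Lifetimes of honeycomb and striped states in the two dimensional $q$-state Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After a quench to a low temperature $T$, the Potts model on the $L\times L$ square-lattice torus can be trapped in striped states or in the honeycomb states predicted by Lifshitz. Simulations suggested lifetimes $L^\omega e^{2/T}$ and $L^\omega e^{1/T}$, with a temperature dependent $\omega$. We prove matching upper and lower bounds, at all sufficiently low temperatures, on the time a thermalized blocked state needs to shrink one of its sides to a small fixed fraction of $L$. For honeycombs with two rows of cells and large $L$, this time is of order $L^3e^{1/(2T)}$. The activation energy is therefore half the smallest single-flip barrier. For stripes it is of order $L^2e^{2/T}+L^3e^{1/T}$, uniformly in $L$ and $T$.
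\end{abstract}

\maketitle

\section{Introduction}

A quenched ferromagnet of side $L$ usually orders by curvature driven growth, in a time of order $L^2$. Lifshitz~\cite{Li} and Safran~\cite{Sa} observed that this can fail when three or more phases compete in the plane, because a honeycomb of straight walls feels no net force. The standard test case is the Potts model,
\begin{equation}
H(\sigma)=\sum_{\langle xy\rangle}\mathbf 1[\sigma_x\neq\sigma_y],\qquad \sigma_x\in\mathbb Z_q,
\end{equation}
in units $J=k_B=1$. Ferrero and Cannas~\cite{FC} found in simulations that quenches on the square-lattice torus often end in stripes or in honeycombs, which they called Lifshitz states. At low temperature they measured lifetimes $\tau_2\sim L^\omega e^{2/T}$ and $\tau_3\sim L^\omega e^{1/T}$, with effective exponents $\omega$ between 2 and 4. For Ising stripes, Lipowski~\cite{Lip} had reported $\omega\approx3$, and Spirin, Krapivsky and Redner~\cite{SKR} had argued for $L^3e^{2/T}$. Later numerical work classified the blocked states~\cite{OKR,DR} and again found the time scale $e^{1/T}$ for escape from pinned junctions~\cite{CCP}.

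Less has been proved. Posta~\cite{Po} obtained an $L^3$ upper bound on the exit time of one interface in the solid-on-solid approximation. Kim and Seo~\cite{KS} computed the Potts tunneling time between ground states when $e^{1/T}\gg L^3$, so that walls are essentially flat. At fixed temperature, Ganguly and Gheissari~\cite{GG} recently proved polynomial mixing for Ising interfaces, without a sharp exponent. Potts networks with triple junctions have been studied in equilibrium~\cite{CDIV}. We know of no earlier rigorous estimate of their lifetime.

In this work we prove, for the full single-flip dynamics, that
\begin{equation}
\tau_3\asymp L^3e^{1/(2T)},\qquad \tau_2\asymp L^2e^{2/T}+L^3e^{1/T}.
\label{laws}
\end{equation}
The first law is the main result. It holds for honeycombs with two rows of cells, once $L$ is large in terms of $T$. The second holds uniformly in $L$ and $T$. In both cases the lifetime is the time for a thermalized state to shrink one side to a small fixed fraction of $L$.

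The factor $1/2$ has a simple origin. At low temperature a honeycomb is nearly a brick wall. Each vertical wall pulls on two horizontal ones and tilts them. A kink in a tilted wall then costs only half a bond, so kinks have density $e^{-1/(2T)}$, and these kinks carry the motion. That kinks control the mobility of a single wall is a known idea~\cite{Sp,KL}, and it anticipates the term $L^3e^{1/T}$.

Section~\ref{methods} defines the lifetimes and the tools. Section~\ref{results} contains the theorem and its proof, and Section~\ref{summary} discusses its scope. We use the decomposition of an interface into irreducible pieces~\cite{Ga,CIV}, positive decorations of contours~\cite{DKS}, and the path method for Markov chains~\cite{DS}. Averaging over the bulk at fixed interface is also a step in Ref.~\cite{GG}.

\section{Methods}
\label{methods}

\emph{Blocked states.} Put $z=e^{-1/T}$. Each spin changes to each other color at the Metropolis rate $\min(1,z^{\Delta H})$. Draw the dual edge across each pair of unequal neighbors and let it carry their difference, its \emph{flux}. Flux is conserved modulo $q$ at every dual vertex. The connected components of these edges are the \emph{contours}.

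Fix $n\in\{0,2,3,\dots\}$ and $0<\delta\le1/(10n+10)$. A contour $\gamma$ is \emph{small} if it has $|\gamma|<\delta L$ edges. It is then the only contour of a unique configuration $s_\gamma$ that vanishes outside $\gamma$. Erasing all small contours gives the \emph{skeleton} $\Gamma(\sigma)=\sigma-\sum_\gamma s_\gamma$.

A \emph{pattern} is a configuration of the following kind. Two horizontal lines cut the torus into two bands. Each band is cut by $n$ vertical \emph{rungs}, and the rungs of the two bands alternate along the lines. Adjacent cells have different colors. For $n=0$ this is a striped state. For $n\ge2$ it is a honeycomb with $2n$ six-sided cells, $4n$ triple junctions and $4n$ horizontal walls. Examples are $n=2$ with $q\ge4$, and $n=3$ with $q\ge3$. The \emph{sides} of a pattern are its band heights and wall lengths. Its energy is $(n+2)L$.

Fix $\eps>0$ sufficiently small in terms of $n,q,\delta$. For $k=1,2$, let $A_k$ be the set of $\sigma$ for which $H(\Gamma)\le(n+2+\eps)L$ and $\Gamma$ equals some pattern with all sides at least $k\delta L$, except within distance $\eps L$ of its walls. We start from the Gibbs measure conditioned on $A_2$. The \emph{lifetime} $\tau$ is the exit time from $A_1$.

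Constants in $O(\cdot)$ depend only on $n,q$. The constants $C,c$ may also depend on $\delta,\eps$, and $C_K$ also on a truncation parameter $K$. None of these depends on $T$ or $L$. The constant $C_*$ may depend on everything except $L$. Throughout, $T$ is small and $L$ is large. When $n\ge2$, how large may depend on $T$.

\medskip
\emph{Variational bounds.} For a set $V$ of dual vertices, let $\Xi_V$ be the partition function of vertex-disjoint small contours avoiding $V$, with weights $z^{|\gamma|}$. Put $\pi(\sigma)=z^{H(\sigma)}/\Xi_\emptyset$ and $Z=\pi(A_1)$. The Dirichlet form is
\[
\E(f)=\sum_{\{\sigma,\sigma'\}}\min(\pi(\sigma),\pi(\sigma'))\,[f(\sigma)-f(\sigma')]^2,
\]
summed over pairs differing at one site. Let $\mathcal K_t$ be the semigroup killed outside $A_1$, which is self-adjoint in $\ell^2(\pi)$. For $f$ vanishing off $A_1$, the spectral theorem gives
\begin{equation}
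\|f-\mathcal K_tf\|^2\le t\,\E(f),\qquad \E(\mathcal K_t1)\le Z/t .
\label{spectral}
\end{equation}
If also $0\le f\le1$ and $f=1$ on $A_2$, then $1-\mathcal K_t1\le f-\mathcal K_tf$ on $A_2$. Hence
\begin{equation}
\Pr(\tau\le t)\le[t\,\E(f)/\pi(A_2)]^{1/2}.
\label{lower}
\end{equation}

\emph{Decorated contours.} A skeleton with vertex set $V(\Gamma)$ has total weight $W(\Gamma)=z^{H(\Gamma)}\Xi_{V(\Gamma)}/\Xi_\emptyset$. Given $\Gamma$, a small contour $\gamma$ is present with probability at most $z^{|\gamma|}$. For small $z$ the Koteck\'y--Preiss theorem~\cite{KP} gives $\ln\Xi_V=\sum_D\phi(D)$, summed over connected sets $D$ of at least four dual edges that avoid $V$. Here $|\phi(D)|\le(Cz)^{|D|}$, and $\phi(D)$ does not depend on $L$ when $|D|<\delta L$.

Let $e(D,\Gamma)$ be the number of edges of $\Gamma$ touching $D$, and put
\[
\psi(D,\Gamma)=e(D,\Gamma)(Cz)^{|D|}-\phi(D)\mathbf 1[e(D,\Gamma)>0]\ \ge0 .
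\]
The sets with $|D|\ge\delta L$ contribute at most $L^2(Cz)^{\delta L}$ to $\ln W$. So, within a factor 2, $W(\Gamma)=\tilde z^{H(\Gamma)}\prod_{|D|<\delta L}e^{\psi(D,\Gamma)}$, where $\tilde z=z(1+O(z^4))$ is independent of $L$. Expanding $e^\psi=1+(e^\psi-1)$ turns this into a sum over \emph{decorated skeletons} $\N$, each consisting of $\Gamma$ and a family of sets $D$ touching it. Their weights satisfy
\[
0\le w(\N)=\tilde z^{H(\Gamma)}\prod_{D\in\N}(e^{\psi(D,\Gamma)}-1)\le(Cz)^{|\N|},\qquad |\N|=H(\Gamma)+\sum_{D\in\N}|D| .
\]
From now on, edges of decorations are counted too, with multiplicity. There are at most $C^k$ connected decorated objects of size $k$ through a given vertex.

\medskip
\emph{Walls as words.} A horizontal \emph{strand} is a connected decorated piece of contour lying between two columns of sites. It meets each of these columns only at the midpoint of one contour edge. Vertical strands are defined with rows. A strand $P$ has a length $\ell$, a transverse displacement $h$, a size $|P|$ and an \emph{excess} $m=|P|-\ell\ge|h|$. The two end edges count one half each.

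A strand is a \emph{letter} if every intermediate column crosses at least two edges, which forces $\ell\le m+1$. Every strand is uniquely a word in letters, and its weight is the product of theirs. By symmetry the weights do not depend on the two colors that the strand separates. Let $j_y$ be the undecorated letter with $\ell=1$ and $h=y$. We write $o=j_0$ for the flat letter and $\pm=j_{\pm1}$ for the kinks. These are the only letters with $m\le1$.

For $|a-1/T|\le1$ and $0\le b\le(1+1/T)/2$,
\[
\sum_Pw(P)e^{a\ell+bh}=\tilde ze^a+O(z^{1/2}).
\]
So for each such $b$ the sum equals one at some $a=1/T+O(z^{1/2})$. Take first $b_0=0$, with solution $a_0$. Then take $b_1=a_0/2$, with solution $a_1$. The relation $2b_1=a_0$ is the balance of forces at a junction. We obtain probability distributions $p_i(P)=w(P)e^{a_i\ell+b_ih}$ with
\begin{equation}
p_0(P)\le C(Cz)^m,\quad p_1(P)\le C(Cz^{1/2})^m,\quad p_0(\pm)\asymp z,\quad p_1(+)\asymp z^{1/2}.
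\label{letters}
\end{equation}
We use $p_1$ for the horizontal walls of a honeycomb, and $p_0$ for rungs and for the walls of a stripe.

Let $G_i(\ell,h)$ be the total $p_i$-weight of the words of length $\ell$ and displacement $h$. Then $\sum_hG_i(\ell,h)\le1$. With averages over one letter, put $\theta_i=\langle h\rangle/\langle\ell\rangle$ and $v_i^2=\langle(h-\theta_i\ell)^2\rangle/\langle\ell\rangle$.

\begin{lemma}\label{wall}
Let $d=(h-\theta_i\ell)/(v_i\sqrt L)$. At fixed $T$, for large $L$ and $\delta L/4\le\ell\le L$,
\begin{equation}
G_i(\ell,h)\le\frac{Ce^{-|d|}}{v_i\sqrt L},\qquad\text{and}\qquad G_i(\ell,h)\ge\frac{c}{v_i\sqrt L}\ \text{ if }|d|\le1 .
\label{llt}
\end{equation}
Uniformly in $T$, for $1\le\ell\le L$,
\begin{equation}
G_0(\ell,h)\le C\,2^{L-\ell}G_0(L,0).
\label{uniform}
\end{equation}
\end{lemma}

\begin{proof}
For $|\zeta|\le2$ and $|\mathrm{Re}\,u|\le1$ we have $\sum_Pp_i(P)\zeta^\ell e^{uh}=\zeta+O(z^{1/2})$. By Rouch\'e's theorem this equals one at a single point $\zeta=e^{-\Lambda(u)}$. Taking the residue gives
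\[
\sum_hG_i(\ell,h)e^{uh}=\chi(u)e^{\ell\Lambda(u)}+O(2^{-\ell}),
\]
with $\chi=1+O(z^{1/2})$ analytic and $\Lambda(u)=\theta_iu+v_i^2u^2/2+\cdots$. Since $o$ and $+$ have positive probability, $\mathrm{Re}\,\Lambda(iy)<0$ for $0<|y|\le\pi$. Fourier inversion along $\mathrm{Re}\,u=0$ gives the Gaussian local limit theorem, hence the lower bound. Inversion along $\mathrm{Re}\,u=\pm1/(v_i\sqrt L)$ gives the upper bound.

For (\ref{uniform}), split a word at the letter $P$ covering its midpoint. The two other parts have lengths $k,k'\le\ell/2$, and there are at most $\ell(P)+1$ choices of $k$. By reflection symmetry and concatenation, $\sum_hG_0(k,h)^2\le G_0(2k,0)$. Appending flat letters gives $G_0(2k,0)\le2^{L-2k}G_0(L,0)$. Cauchy--Schwarz now bounds $G_0(\ell,h)$ by $\sum_P(\ell(P)+1)\,p_0(P)\,2^{L-\ell+\ell(P)}G_0(L,0)$, and the sum converges.
\end{proof}

\section{Results}
\label{results}

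\begin{theorem}\label{main}
Fix $q,n,\delta,\eps$ as above, with $q$ large enough for a pattern to exist. There is $T_0>0$, and for every $\eta>0$ there is a constant $\kappa$, such that for all $T\le T_0$ and $L\ge L_0$,
\[
\Pr(t_*/\kappa\le\tau\le\kappa t_*)\ge1-\eta .
\]
(a) For Lifshitz states $(n\ge2)$, $t_*=L^3e^{1/(2T)}$ and $L_0=L_0(\eta,T)$.\\
(b) For striped states $(n=0)$, $t_*=L^2e^{2/T}+L^3e^{1/T}$ and $L_0=L_0(\eta)$.
\end{theorem}

We first describe the blocked states in equilibrium, which gives the lower bounds. The upper bounds come from explicit ways of lifting one horizontal line across a band.

\subsection{Equilibrium structure of the blocked states}

We will use the following rigidity property.

\smallskip\noindent(R) If two patterns with sides at least $\delta L/4$ differ at fewer than $10^{-5}\delta^2L^2$ sites, their shortest sides differ by less than $\delta L/10$.

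\smallskip\noindent For stripes, compare the areas of the colors. For honeycombs, a square of side $\delta L/100$ centered at a junction of one pattern must contain three colors, hence a junction, of the other.

Call $\N$ \emph{tame} if $\Gamma\in A_1$ and $|\N|\le(n+2+\eps^2)L$.

\begin{lemma}\label{geometry}
A skeleton in $A_1$ has one contour, or two if $n=0$. A tame $\N$ lies within $O(\eps^2L)$ of the walls of a pattern $B'$, and $\Gamma=B'$ farther from those walls. The other decorated skeletons in $A_1$ have total weight at most $z^{cL}Z$.
\end{lemma}

\begin{proof}
Let $B$ be a pattern as in the definition of $A_1$. Consider the segments of sites of length $4\eps L$ that cross a wall of $B$ perpendicularly and centrally, at least $3\eps L$ from any junction. There are $(n+2-O(\eps))L$ of them. Each has different colors at its ends, so it crosses an edge of $\Gamma$. By the energy bound, all but $O(\eps L)$ cross exactly one. Call these \emph{clean}.

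By flux conservation, a connected piece of contour cannot have exactly one edge leaving it. So consecutive clean edges along a wall are connected, and so are the three clean edges nearest to a junction. Only $O(\eps L)$ edges are not clean, too few to form another large contour. This proves the first claim. It also gives edge-disjoint paths along the walls, meeting at branch points within $O(\eps L)$ of the junctions of $B$.

Call a branch point a \emph{peak} if its rung goes up, and a \emph{trough} otherwise. Orient each horizontal wall from trough to peak. The displacements of the paths satisfy
\begin{equation}
\sum_{\rm hor}\ell=2L,\qquad \sum_{\rm rungs}\ell+\frac12\sum_{\rm hor}h=nL ,
\label{closure}
\end{equation}
because each branch point belongs to one rung and two horizontal walls. On each path, mark one edge in each of the $\ell$ columns or rows between its ends. Let $m$ be the number of unmarked edges of $\N$. Since $\sum|h|\le m$, (\ref{closure}) gives $|\N|\ge(n+2)L+m/2$. For $n=0$ the same holds with two closed paths. If $\N$ is tame, then $m\le2\eps^2L$. Each path stays within $m$ of a straight segment and all of $\N$ within $m$ of the paths, which gives $B'$.

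The remaining decorated skeletons weigh at most $CL^4(Cz)^{(n+2+\eps^2)L}$ in total, whereas a single pattern gives $Z\ge\tilde z^{(n+2)L}/2$.
\end{proof}

\emph{Charts.} For $n=0$, a tame $\N$ is a pair of cyclic words, which we call its \emph{chart}.

For $n\ge2$, cut a tame $\N$ near the middle of each wall, where only one edge crosses. This leaves $4n$ pieces with three terminals each. In each piece, cut off a strand whenever a column or row crosses only one edge and separates the corresponding terminal from the other two. What finally remains is a \emph{junction block} $J$. The chart of $\N$ consists of these $4n$ blocks, their positions, and one word for each wall. We make all choices by a fixed rule.

In $J$, choose three edge-disjoint paths from a branch point to the terminals, and mark edges as above. Let $m(J)$ edges be unmarked. A column more than $m(J)$ to the right of the branch point, and left of the right terminal, separates that terminal from the others. It must therefore cross an unmarked edge. The same holds for the other arms, so $|J|\le7m(J)+O(1)$.

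Let $p(J)$ be $w(J)$ times the factors $e^{a_i\ell+b_ih}$ of its three arms. The marked edges compensate the factors $e^{a_i\ell}$, and $\sum|h|\le m(J)$. Thus $p(J)\le C(Cz^{1/2})^{m(J)}$, and
\begin{equation}
\sum_Jp(J)e^{2|J|}\le C .
\label{junction}
\end{equation}
Weights factorize over letters and blocks. By (\ref{closure}), the product $p(\omega)$ of all the $p$'s in a chart $\omega$ satisfies
\begin{equation}
p(\omega)=e^{(2a_1+na_0)L}\,w(\omega).
\label{tilt}
\end{equation}
So the ratio $p/w$ is the same for all charts.

We will also use charts with enlarged junction blocks, called \emph{cores}. Such a chart is \emph{admissible} if its letters and cores are disjoint, its cores have size at most $1000K$, and its words have lengths at least $\delta L/4$ and total excess at most $\eps L$. For $n=0$ we require the same bound on the excess, and that the walls be $\delta L/4$ apart. An admissible chart assembles into a decorated skeleton of the same weight.

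At most $C_K$ admissible charts give the same decorated skeleton. Indeed, every core contains a vertex with three edge-disjoint paths to distance $\delta L/10$. No letter contains one, since only two edges leave it. This locates the cores up to $O(K)$, and the cores determine the words.

Call a word \emph{regular} if, read from either end, its first $i$ letters have total excess at most $K+\eps^2i$ whenever the $i$th starts in the nearer half. Independent letters violate such a bound with probability at most $\sum_ie^{-K-\eps^2i}\langle e^m\rangle^i\le Ce^{-K}$.

Suppose all words are regular and all blocks have size at most $K$. The $i$th letter from a junction then lies at least $i-K-1$ from the branch point along its wall, and at most $2K+\eps^2i$ across it. Form cores by absorbing the first $100K$ letters at each wall end. Every remaining letter is at distance more than $K$ from the other walls. For large $K$ the chart is therefore admissible, and stays so when letters are displaced by a few lattice units.

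Let $\mu(\omega)=w(\omega)/Z$ on the charts of tame $\N$. Its total mass is at most 2. Write $\langle\cdot\rangle_\mu$ for sums against $\mu$, and $N_P$ for the number of copies of $P$ in a wall.

\begin{lemma}\label{statics}
(i) $Z\le C\pi(A_2)$.\\
(ii) $\langle N_P\rangle_\mu\le CL\,e^{|P|}p_i(P)$.\\
(iii) The total size of all junction blocks and nonflat letters has mean at most $CLz^{1/2}$ if $n\ge2$, and at most $C\min(Lz,L^2z^2)$ if $n=0$.\\
(iv) Let $n\ge2$. Then $\langle|J|\rangle_\mu\le C$. Let $E$ be an event for a sequence of independent letters. The charts in which the letters starting in a given half of a given wall, read from its end, already force $E$ have mass at most $Cp_i(E)^{1/2}$.
\end{lemma}

\begin{proof}
Let $n\ge2$. By (\ref{tilt}) we may use the weights $p$. Lift the branch points to the plane and list their coordinates as $x\in\mathbb R^{8n}$. Let $x^*$ be the symmetric honeycomb, with equal vertical rungs and with horizontal walls of length $L/2n$ and slope $\theta_1$. We can choose the lifts so that $|x-x^*|_\infty\le3L$. The deviation $d_e$ of Lemma~\ref{wall}, computed between the branch points of wall $e$, is linear in $x-x^*$. Put
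\[
\mathcal S=\mathrm{vol}\{x:|x-x^*|_\infty\le\delta L/25,\ \max_e|d_e|\le1/2\}\ \prod_e(v_e\sqrt L)^{-1}.
\]
A dilation about $x^*$ shows that, for $r\ge1$, the set $\{|x-x^*|_\infty\le4L,\ \max|d_e|\le r\}$ has volume at most $Cr^{8n}$ times the volume above. As $d_e$ varies by $o(1)$ over a unit cube,
\begin{equation}
\sum_x\prod_e(v_e\sqrt L)^{-1}e^{-|d_e|/2}\le C\mathcal S .
\label{volume}
\end{equation}
Measuring $d_e$ between terminals instead changes it by $o(1)\sum|J|$, which (\ref{junction}) absorbs. By (\ref{llt}), the tame charts thus have total $p$-weight at most $C\mathcal S$. This remains true with an extra factor $|J|$.

Suppose the first half of a word forces $E$ and no letter has size above $\delta L/10$. Applying (\ref{llt}) to the rest of the word bounds the weight of such words by $Cp_i(E)/(v_i\sqrt L)$. Words with a larger letter have weight $e^{-c'L}$ for some $c'>0$, and do not occur in tame charts. In particular, for a large fixed $K$ and $|d|\le1$, the regular words have weight at least $c/(v_i\sqrt L)$.

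Now take T-shaped cores with straight arms of length $100K$, at the positions counted in $\mathcal S$, and join them by regular words. These charts are admissible, lie in $A_2$, and have total $p$-weight at least $c\mathcal S$. This proves (i).

For (iv), take the geometric mean of the bound $Cp_i(E)/(v_i\sqrt L)$ with the upper bound in (\ref{llt}), and use (\ref{volume}). For (ii), deleting a marked copy of $P$ shows that words weighted by $N_P$ contribute at most $(L+1)\,p_i(P)\,G_i(\ell-\ell(P),h-h(P))$. Use (\ref{llt}) and (\ref{volume}) again. Then (iii) follows from (\ref{letters}).

Let $n=0$. Let $Z_1$ be the $p_0$-weight of the closed walls on the torus with excess at most $\eps^2L$. Then $Z_1\ge LG_0(L,0)/2$, because $G_0(L,0)\ge2^{-L}$ and larger excess has much smaller weight. Any two such walls at vertical distance between $L/4$ and $3L/4$ give a state in $A_2$. So $Z$ and $\pi(A_2)$ are both of order $e^{-2a_0L}Z_1^2$, which is (i). Moreover,
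\[
\langle N_P\rangle_\mu\le CL\,p_0(P)\,G_0(L-\ell(P),-h(P))/G_0(L,0),
\]
and (\ref{uniform}) gives (ii). Hence the letters with $m\ge2$ have mean total size at most $CLz^2$, and the kinks at most $CLz$. If $Lz\le1$, then $G_0(L,0)\ge p_0(o)^L\ge c$ and $G_0(L-1,\pm1)\le CLz$, which improves the last bound to $CL^2z^2$.
\end{proof}

\subsection{Lower bound on the lifetimes}

Let $\Delta(\Gamma)$ be the least number of sites at which $\Gamma$ differs from a skeleton in $A_2$. In (\ref{lower}) take
\[
f(\sigma)=\mathbf 1_{A_1}(\sigma)\,\bigl(1-10^6\Delta(\Gamma)/(\delta L)^2\bigr)_+ .
\]

Consider first the flips that leave $A_1$. Suppose $f(\sigma)>0$, $H(\Gamma)\le(n+2+\eps^2)L$, and all small contours have at most $\eps^2L$ edges. By (R), the pattern $B'$ of Lemma~\ref{geometry} has sides above $\delta L$. A flip involves one plaquette and at most four small contours. The new skeleton therefore has energy at most $(n+2+O(\eps^2))L$, and its contours lie within $O(\eps^2L)$ of the walls of $B'$. The colors inside the cells do not change, because a small contour cannot surround a cell. So the flip stays in $A_1$. By Lemma~\ref{geometry} and the bound on small contours, the flips leaving $A_1$ contribute at most $CL^4z^{cL}Z$ to $\E(f)$.

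Now let $\sigma,\sigma'\in A_1$ differ at $x$, and suppose $\Gamma\ne\Gamma'$. The number of large contours is fixed, so the plaquette of $x$ touches both skeletons. Let $r,r'$ be the total sizes of the small contours of $\sigma,\sigma'$ that touch this plaquette. By the definition of the skeleton, $\Gamma$ and $\Gamma'$ differ at no more than $1+r^2+r'^2$ sites. Using reversibility to exchange $r'$ for $r$, these flips contribute at most
\[
CL^{-4}\sum_{\sigma\in A_1}\pi(\sigma)\sum_{x\text{ touching }\Gamma}(1+r^4)\times(\text{flip rate at }x).
\]
Given $\Gamma$, the mean of $r^4$ is at most $Cz^4$. If $r=0$ and $x$ has at most one unequal neighbor, the rate is at most $qz^2$. A site with two unequal neighbors in $\Gamma$ touches a junction block or a nonflat letter, and these are counted in Lemma~\ref{statics}(iii). Altogether,
\[
\frac{\E(f)}Z\le\frac C{L^4}\times\begin{cases}Lz^{1/2},&n\ge2,\\ \min(Lz,L^2z^2),&n=0.\end{cases}
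\]
In both cases this is at most $C/t_*$. By (\ref{lower}) and Lemma~\ref{statics}(i), $\Pr(\tau\le t)\le C(t/t_*)^{1/2}$. This proves the lower bounds in Theorem~\ref{main}.

\subsection{From spin flips to wall moves}

Given $f$, let $g(\Gamma)$ be its conditional mean at fixed skeleton. We show that $\E(f)$ controls the change of $g$ under local moves of the walls. We use two elementary facts. First, $H(\sigma+s)\le H(\sigma)+H(s)$. Second, a flip that copies both a horizontal and a vertical neighbor never raises the energy.

Write $s^x$ for the translate of $s$ by $x$. Let $0=s_0,s_1,\dots,s_N$ be a path of single flips. Let $\mathcal M$ be a set of pairs $(\sigma,x)$ such that $H(\sigma+s_k^x)\le H(\sigma)+b$ for all $k$. For fixed $k$, the $k$th flip determines $(\sigma,x)$. So Cauchy--Schwarz gives
\begin{equation}
\sum_{(\sigma,x)\in\mathcal M}\pi(\sigma)[f(\sigma+s_N^x)-f(\sigma)]^2\le2N^2z^{-b}\,\E(f).
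\label{path}
\end{equation}

For a set $X$ of dual vertices, let $g_X(\Gamma,x)$ be the mean of $f$ given $\Gamma$ and given that the small contours avoid $X+x$. Each vertex is avoided with conditional probability at least $1/2$, so this extra condition has probability at least $2^{-|X|}$. Put $\|\Phi\|^2=\sum_{\Gamma,x}W(\Gamma)\Phi(\Gamma,x)^2$.

\begin{lemma}\label{bulk}
$\|g_X-g\|\le2^{|X|}\E(f)^{1/2}$.
\end{lemma}

\begin{proof}
Let $\alpha=\max_{X,v}2^{-|X|}\|g_X-g_{X\cup v}\|$, which is finite. Conditioning on the small contour through $v+x$, if there is one, gives
\[
g_X-g_{X\cup v}=\sum_{\gamma\ni v}\beta_\gamma\,[\Phi_\gamma+g_{X\cup V(\gamma)}-g_{X\cup v}],\qquad0\le\beta_\gamma(\Gamma,x)\le z^{|\gamma|}.
\]
Here $\Phi_\gamma$ is the mean of $f(\sigma+s_\gamma^x)-f(\sigma)$ under the conditioning that defines $g_{X\cup V(\gamma)}$.

Set the spins of $s_\gamma$ to zero in lexicographic order. This takes at most $|\gamma|^2$ flips and never raises the energy. So (\ref{path}) applies to the reversed path with $b=|\gamma|$, and Jensen's inequality gives
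\[
\|\Phi_\gamma\|^2\le2^{|X|+|\gamma|+1}|\gamma|^4z^{-|\gamma|}\E(f).
\]
Adding vertices one at a time gives $\|g_{X\cup V(\gamma)}-g_{X\cup v}\|\le2^{|X|+|\gamma|}\alpha$. Therefore
\[
\alpha\le\sum_{\gamma\ni v}2^{|\gamma|}\bigl(2|\gamma|^2z^{|\gamma|/2}\E(f)^{1/2}+z^{|\gamma|}\alpha\bigr).
\]
For small $z$ this implies $\alpha\le\E(f)^{1/2}$. Add the vertices of $X$ one at a time to conclude.
\end{proof}

A \emph{move} of type $(Q,Q')$ replaces a subword $Q$ of a chart by a word $Q'$ with the same endpoints. To \emph{carry} a letter is to swap it repeatedly with its neighbor. We also allow \emph{core moves}, which change a core and its adjacent letters within a region of size $O(K)$.

\begin{lemma}\label{moves}
Summing over all moves $\omega\to\omega'$ of type $(Q,Q')$ between admissible charts,
\[
\sum\min(w(\omega),w(\omega'))\,[g(\omega)-g(\omega')]^2\le C_KC^{|Q|+|Q'|}\,\E(f).
\]
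For core moves the bound is $C_*\E(f)$.
\end{lemma}

\begin{proof}
Sum over decorations and over the at most $C_K$ charts of each decorated skeleton. It then suffices to treat the skeletons $\Gamma$ and $\Gamma'=\Gamma+s^x$, with weight $\min(W(\Gamma),W(\Gamma'))$ and with $s$ fixed by the type. We may assume $H(\Gamma)\ge H(\Gamma')$.

View $Q$ as a coloring of its slab. Overwrite the interior columns, from left to right, with copies of the first column. In each column, work from below and from above toward the height at which the wall enters. Every flip copies a horizontal and a vertical neighbor, so the energy never rises. The same procedure takes $Q'$ to the same final coloring. Joining the two paths gives $O((|Q|+|Q'|)^2)$ flips from $0$ to $s$, with $H(\Gamma+s_k^x)\le H(\Gamma)$. By subadditivity, $H(\sigma+s_k^x)\le H(\sigma)$ for every $\sigma$ with skeleton $\Gamma$.

Let $X$ be the vertex set of $Q\cup Q'$. By Lemma~\ref{bulk} we may replace $g$ by $g_X$ at both ends of the move. Once they avoid $X+x$, the small contours have the same law for $\Gamma$ and $\Gamma'$. Jensen's inequality and (\ref{path}) with $b=0$ finish the proof. For a core move use any path, with $b\le C_K$.
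\end{proof}

Suppose now that we start from $\mu$, discard a set of mass $\eta'$, and run a random sequence of moves through admissible charts, ending outside $A_1$. Sort the moves into classes $\lambda$, each of a single type. Let $\nu_\lambda$ be the mean number of moves of class $\lambda$. Suppose each single move $\omega\to\omega'$ is made, within that class, a mean number of times at most $\rho_\lambda\min(w(\omega),w(\omega'))/Z$. Put
\[
\mathcal R=\sum_\lambda\bigl(\nu_\lambda\rho_\lambda C^{|Q_\lambda|+|Q'_\lambda|}\bigr)^{1/2},
\]
with $C_*$ in place of the last factor for core moves.

Take $f=\mathcal K_t1$, so that $g=0$ at the end of the sequence. By Cauchy--Schwarz and Lemma~\ref{moves}, the mean total change of $g$ is at most $C_K\mathcal R(\E(f)/Z)^{1/2}$. With (\ref{spectral}) and Lemmas~\ref{geometry} and~\ref{statics}(i), this gives
\begin{equation}
\Pr(\tau>t)\le C\eta'+Cz^{cL}+C_K\mathcal R\,t^{-1/2}.
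\label{upper}
\end{equation}
It remains to construct sequences with $\eta'\le C/K+o(1)$ and $\mathcal R\le C_Kt_*^{1/2}$. The upper bounds then follow by choosing first $K$ and then $\kappa$.

\subsection{Relaxation of striped states}

Discard the charts in which the first wall has more than $K(1+Lz)$ letters $+$. By Lemma~\ref{statics}(ii), they have mass at most $C/K$.

In one round, choose uniformly one of the at least $L/2$ adjacent pairs $oo$ in this wall. Replace it by $+-$. Carry the $-$ around the torus until it is just behind the $+$, and replace $-+$ by $oo$. The round translates the wall by $(-1,1)$. Repeat until the band above has height about $\delta L/2$. This takes at most $L$ rounds, and by (R) it ends outside $A_1$.

Classify the moves by type. For swaps with $P$, Lemma~\ref{statics}(ii) gives $\nu_\lambda\le CL^2(Cz)^{m(P)}$. For creations and annihilations, $\nu_\lambda\le CL$.

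A given move determines the initial chart $\omega_0$ and the chosen pair, once we know the number of the round and which $+$ was created. There are at most $L[K(1+Lz)+1]$ possibilities, each of mass at most $(2/L)\,w(\omega_0)/Z$. The charts within a round have weight $\tilde z^2w(\omega_0)$. Hence $\rho_\lambda\le C_K(1+Lz)z^{-2}$. The sum over letters converges, so
\[
\mathcal R^2\le C_KL^2(1+Lz)z^{-2}=C_Kt_* .
\]
This proves Theorem~\ref{main}(b).

\subsection{Relaxation of Lifshitz states}

We lift one horizontal line, so that the rungs above it shrink and those below it grow. Two points need care. The junctions must not drift sideways as the rungs change, so each rung balances its displacement against a reservoir of kinks. Also, no two extra kinks may be held at prescribed places during a long journey, since that would cost $z^{-1}$ rather than $z^{-1/2}$. Waiting kinks are therefore placed at random among the thermal ones.

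\medskip
\emph{Initial charts.} Put $M=\lfloor\delta L/100\rfloor$ and $R=\lfloor\sqrt L\rfloor$. Keep the charts whose blocks have size at most $K$ and whose words are regular, and form their cores. Read each rung from the moving line as $S\,U\,F\,S'$, where $S$, $F$ and $S'$ have $M$ letters each. The word $F$ is the reservoir. We also require the following.
\begin{itemize}
\item Every subword of $U$ has displacement at most $K\sqrt{zL}$ in absolute value.
\item If $F$ has $M'$ letters equal to $o$ or $+$, the number of $+$ is within $K\sqrt{zL}$ of $M'p_0(+)/[p_0(+)+p_0(o)]$.
\item On each horizontal wall, at most $2Rp_1(+)$ of the $R+1$ letters next to either core are $+$.
\end{itemize}
Regularity gives $M'\ge M/2$. Give each growing rung an independent supply of $L$ fresh letters with law $p_0$. Require their partial displacements to be at most $K\sqrt{zL}$ and their total excess at most $\eps^2L$. By Lemma~\ref{statics}(iv) and the inequalities of Kolmogorov and Chebyshev, all these conditions discard mass at most $C/K+o(1)$.

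\medskip
\emph{Rounds.} During the process a rung reads $S\,Y\,U\,F\,S'$, where the work word $Y$ is initially empty. There are three kinds of round.

A \emph{conversion} replaces $Y=P$ by $o^{\ell(P)-1}j_{h(P)}$, or the reverse.

A \emph{transfer} changes the last letter $j_y$ of $Y$ to $j_{y-1}$. It carries a uniformly chosen $o$ from $F$ to $Y$, replaces $j_y\,o$ by $j_{y-1}\,+$, and carries the $+$ back to the vacated place. Starting instead from a uniformly chosen $+$ changes $j_y$ to $j_{y+1}$.

A \emph{lift} raises the moving line by one unit, in five steps. Letters are carried one at a time.
\begin{enumerate}
\item Each shrinking rung sends an $o$ from $Y$ to its peak. Each horizontal wall of the line sends a uniformly chosen $o$ to its peak.
\item Each peak core is raised by one unit. This consumes the $o$ of the rung and turns the other two into $+$. Each new $+$ is carried to a uniform place among the $R$ nearest to that core.
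\item Each of these kinks is carried to a uniform place among the $R$ nearest to the trough of its wall.
\item For each trough, its two kinks are brought next to the core, which is then raised. The kinks turn back into $o$, and a new $o$ appears on the growing rung.
\item The borrowed letters return to their places. Each new $o$ is carried to $Y$.
\end{enumerate}
A lift restores every horizontal word exactly.

The rounds are scheduled as follows, with the rungs served in a fixed order. Before a lift, a shrinking rung with empty $Y$ takes the first letter $P$ of $U$ as its \emph{current letter}. One conversion and $|h(P)|$ transfers turn it into $o^{\ell(P)}$, which the next lifts consume. A growing rung takes its next fresh letter $P$ as current. When lifts have produced $Y=o^{\ell(P)}$, transfers and one conversion turn $Y$ into $P$, which joins $U$.

Stop when a shrinking rung has length about $\delta L/2$. No $U$ is exhausted before then, and by (R) the final state is outside $A_1$. There are at most $CL$ rounds, each with at most $CL$ moves. Near the cores, letters are displaced by only a few units. The words $Y,U,F$ stay far from the horizontal lines, and the total excess stays $O(\eps^2L)$. So all charts are admissible.

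\medskip
\emph{Congestion.} The class $\lambda$ of a move records its type, the step in progress and the wall concerned, and all current letters and work words. Let $m(\lambda)$ be the largest excess among the current letters and the letter being passed. There are at most $C_KC^m$ classes with $m(\lambda)=m$, and their strands have size at most $C(m+1)$. Call the swaps in transfers and in steps 1, 3 and 5 \emph{long}.

Fix a class, the number $k\le L$ of completed lifts, and a move from a chart $\omega$. We sum the mass of all histories that lead to this move and compare it with $w(\omega)/Z$. By (\ref{tilt}) we can do this with the weights $p$, one wall at a time. The cores on the other line never move, so there is no sum over positions.

\begin{itemize}
\item \emph{Removed letters.} The letters already removed from a shrinking rung form a word whose length is fixed by $k$ and $\lambda$. Summing over this word gives a factor at most 1.

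\item \emph{Added letters.} The letters already added to a growing rung form a prefix of $U$ of known length. Their probability is exactly their weight in $\omega$.

\item \emph{Work words.} A current letter $P$ contributes $p_0(P)$, while $\omega$ contains $p_0(Y)$. Either $Y=P$, or $Y$ is empty, or $Y=o^ij_y$ with $i\le m(P)$ and $|y|\le m(P)$. By (\ref{letters}), $p_0(P)/p_0(Y)\le C^{m(P)+1}$.

\item \emph{Reservoirs.} Given the letters above, the sequence of transfers is determined. It changes the number of $+$ in $F$ from $N$ to $N'$, with $|N'-N|\le CK\sqrt{zL}$. Given their number, the $+$ are uniformly distributed on the $M'$ available places, and transfers preserve this. So summing over the initial reservoir gives $p_0(F)\,\mathrm{Bin}(N)/\mathrm{Bin}(N')$, where $\mathrm{Bin}$ is a binomial law of variance $\asymp zL$. Both arguments are within $CK\sqrt{zL}$ of its mean, so the ratio is at most $C_K$.

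\item \emph{Borrowed letters.} A letter $P\in\{o,+\}$ taken from a reservoir has at most $M$ possible places of origin. Each is selected with probability at most $C/(Mp_0(P))$. So the reservoir without that letter has mass at most $C_K$ times its own weight. The same argument applies to an $o$ borrowed from a horizontal wall.

\item \emph{Waiting letters.} A waiting $o$ sits next to a core and has weight at least $1/2$. A waiting $+$ has weight $p_1(+)$. During long moves it is one of at most $2Rp_1(+)+1$ candidates, each of probability $1/R$. It therefore costs a factor at most 3.
\end{itemize}

The letter being carried is identified by the move, and costs the inverse of its weight. This is at most $Cz^{-1/2}$ in a lift and $Cz^{-1}$ in a transfer. For moves that are not long, the same accounting applies to both ends of the move, with a bounded number of further factors $C_*$. Summing over $k$, and writing $m=m(\lambda)$,
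\begin{equation}
\rho_\lambda\le LC^m\times\begin{cases}C_Kz^{-1/2}&\text{for long moves in lifts},\\ C_Kz^{-1}&\text{for long moves in transfers},\\ C_*&\text{otherwise.}\end{cases}
\label{rho}
\end{equation}

\emph{Numbers of moves.} Let $P$ be a letter attaining $m(\lambda)$. By Lemma~\ref{statics}(ii), the initial chart and the fresh supplies contain on average at most $CL(Cz^{1/2})^m$ copies of $P$. The $O(K\sqrt{zL})$ extra kinks in the reservoirs do not affect this bound.

If $P$ is the letter being passed, each copy is passed at most $C$ times per round. If $P$ is a current letter, each copy belongs to a given class during only one round. Indeed, its work word fixes $k$, and each rung treats at most one letter between two lifts. In either case,
\[
\nu_\lambda\le CL^2(Cz^{1/2})^m .
\]
The number of transfers is at most the total excess of the rung letters, whose mean is at most $CLz$. So for transfers we also have $\nu_\lambda\le CL^2z$. Finally, there are at most $CL^{3/2}$ moves that are not long. Taking geometric means of these bounds and multiplying by (\ref{rho}),
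\[
\nu_\lambda\rho_\lambda\le(Cz^{1/4})^m\times\begin{cases}C_KL^3z^{-1/2}&\text{for long moves},\\ C_*L^{11/4}&\text{otherwise.}\end{cases}
\]
The constant raised to the power $m$ does not depend on $K$. So, below a temperature $T_0$ independent of $K$, the sum over classes converges. For large $L$ we obtain $\mathcal R^2\le C_KL^3z^{-1/2}=C_Kt_*$. By (\ref{upper}), Theorem~\ref{main}(a) follows. \hfill$\square$

\section{Summary and conclusions}
\label{summary}

At every sufficiently low temperature, the honeycomb and striped states considered here live for a time of order $L^3$ as $L\to\infty$. This confirms Lifshitz's prediction that honeycombs outlast curvature driven growth, and shows that the exponent does not depend on temperature.

The large-size activation energies are $1/2$ for honeycombs and $1$ for stripes. Each is half of the single-flip barrier measured in Ref.~\cite{FC}. A large stripe thus outlives a large honeycomb by a factor of order $e^{1/(2T)}$. The estimate $L^3e^{2/T}$ of Ref.~\cite{SKR} for the diffusion of stripe walls is too large by a factor of order $\min(L,e^{1/T})$.

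For stripes, Eq.~(\ref{laws}) locates a crossover from $L^2e^{2/T}$ to $L^3e^{1/T}$ at $L\asymp e^{1/T}$. This offers an explanation for the effective exponents of Ref.~\cite{FC}, which lie below 3 at low temperature and rise with $T$. For honeycombs we expect a similar crossover from the barrier 1 to the barrier $1/2$ near $L\sim e^{1/(2T)}$, but we have not proved it.

The theorem has three limitations. It concerns low temperatures, and honeycombs with two rows of cells. It starts from a state that is thermalized within the blocked set, and it says nothing about the probability that a quench reaches that set. Finally, it follows the state until a side has shrunk to $\delta L$, for any fixed small $\delta$, and does not cover the collapse that follows.

\end{document}
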